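\documentclass[11pt,fleqn]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\noi}{\noindent}
\newcommand{\blt}{\medskip\noindent --\, }
\newcommand{\e}{\epsilon}

\title{A short proof that it is difficult to beat the first linear programming bound for binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky (\cite{sam}) showed that the convolution argument for the first linear programming bound cannot improve the exponent of this bound by $\e$, if the convolution kernel is nonnegative, symmetric, and supported in a Hamming ball of radius $\e' n$, for a suitable constant $\e' > 0$. We give a short self-contained proof, which needs neither the uncertainty principle on the cube nor estimates on the roots of Krawtchouk polynomials. It works for every length $n$ and gives $\e' = \e^2/4$, independently of the distance.
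\end{abstract}

\section{Introduction}

\noi Let $M(n,d)$ denote the largest number of points of $\cube$ with all pairwise distances at least $d$, that is, the largest size of a binary code of length $n$ and distance $d$. A central problem of coding theory is to estimate the rate
\[
R(\delta) ~=~ \limsup_{n \to \infty} \frac 1n \log_2 M\left(n, \lfloor \delta n \rfloor\right), \qquad 0 \le \delta \le \tfrac12.
\]
Using Delsarte's linear program (\cite{dels}), McEliece, Rodemich, Rumsey, and Welch (\cite{mrrw}) proved the {\it first linear programming bound}, or {\it first JPL bound},
\begin{equation}
\label{eq:jpl}
R(\delta) ~\le~ H\left(\tfrac12 - \sqrt{\delta(1-\delta)}\right),
\end{equation}
where $H$ is the binary entropy function. Their second bound is stronger for $0 < \delta < 0.27\ldots$ An improvement of (\ref{eq:jpl}) for all $0 < \delta < \frac12$ came only in 2026, in \cite{ag} and in concurrent work of OpenAI (see \cite{barg} for an account of both).

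\medskip
\noi A series of papers (\cite{ft,ns,ll}) derives (\ref{eq:jpl}) from an inequality $g \ast f \ge \tau f$ between two functions on the cube. Samorodnitsky (\cite{sam}) proved that this method cannot go beyond (\ref{eq:jpl}) as long as the kernel $g$ is nonnegative, symmetric, and local.

\medskip
\noi This note gives a simpler proof of his result, which is stated below as Proposition~\ref{pro:main}. The idea is to divide $g$, with remainder, by $A - (n-2d)$, where $A$ is the adjacency operator of the cube. The quotient is nonnegative, and convolving $f$ with it reduces the question to the case in which the kernel acts as $A$. That case is a known entropy inequality, whose short proof we include.

\subsection{Background, definitions, and notation}

\noi We write $|x|$ for the Hamming weight of $x \in \cube$, and add points modulo $2$. For real functions on the cube we use the normalizations of \cite{sam}:
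\[
\widehat{f}(x) = \frac{1}{2^n} \sum_{y} (-1)^{x \cdot y} f(y), \qquad (f \ast g)(x) = \frac{1}{2^n} \sum_{y} f(y) g(x+y),
\]
and $\langle f, g \rangle = 2^{-n} \sum_x f(x) g(x)$. The function $2^n 1_{\{0\}}$ is the unit for convolution, and its Fourier transform is identically $1$. For a non-zero function $f \ge 0$, let
\[
N(f) ~=~ \frac{2^n \widehat{f}^2(0)}{\langle f,f \rangle} ~=~ \frac{\left(\sum_x f(x)\right)^2}{\sum_x f(x)^2} ~\ge~ 1.
\]

\noi {\it The adjacency operator} is given by $(Af)(x) = \sum_{|y| = 1} f(x+y)$. It satisfies $A(h \ast f) = (Ah) \ast f$ and $\widehat{Ah}(x) = (n - 2|x|) \, \widehat{h}(x)$.

\medskip
\noi {\it Symmetric functions} are those which depend only on the weight. If $h$ is symmetric, $h_j$ denotes its value at weight $j$. Counting neighbors, we have
\begin{equation}
\label{eq:radial}
(Ah)_j ~=~ j h_{j-1} + (n-j) h_{j+1}.
\end{equation}

\noi {\it Entropy}. We write ${\bf H}(X)$ for the Shannon entropy of a random variable, in bits. For $0 \le z \le 1$, let $\phi(z) = H\left(\frac{1 - \sqrt{1-z^2}}{2}\right)$. Then $\phi(0) = 0$, $\phi(1) = 1$, and
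\begin{equation}
\label{eq:phi}
\phi\left(2\sqrt{p(1-p)}\right) ~=~ H(p) \qquad \mbox{for } 0 \le p \le 1.
\end{equation}
The right hand side of (\ref{eq:jpl}) equals $\phi(1 - 2\delta)$.

\section{Linear programming bounds via convolution}

\noi We first recall the method, in the general form given to it in \cite{sam}. We then state the main claim and the two lemmas which imply it. Throughout, $d \le n/2$ is a nonnegative integer and $\delta = d/n$.

\begin{definition}
\label{dfn:adm}
Let $f \ge 0$ be a non-zero function on $\cube$, let $g$ be a function on $\cube$, and let $\tau > \rho$ be real numbers. We call $(f,g,\tau,\rho)$ {\it admissible} if
\begin{enumerate}
\item $g \ast f \ge \tau f$ at every point;
\item $\widehat{g}(x) \le \rho$ whenever $|x| \ge d$.
\end{enumerate}
The {\it value} of this quadruple is
\[
V ~=~ \frac{\widehat{g}(0) - \rho}{\tau - \rho} \cdot N(f).
\]
\end{definition}

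\noi Two comments explain the definition. Neither is used in the proofs.

\blt For an admissible quadruple, $g \ast f \ast f - \rho \cdot (f \ast f)$ is a feasible solution of Delsarte's dual program, and it certifies that $M(n,d) \le V$ (\cite{sam}, Lemma~2.3 and Corollary~2.4).

\blt The proof of (\ref{eq:jpl}) in \cite{ns} uses the kernel $g$ for which $g \ast f = Af$. The proof in \cite{ll} uses a power of $A$.

\subsection{Going beyond the first linear programming bound}

\noi The following is the main result of \cite{sam} (Proposition~2.5 there), with the explicit constant $\e^2/4$ in place of an unspecified constant depending on $\delta$ and $\e$.

\begin{proposition}
\label{pro:main}
Let $(f,g,\tau,\rho)$ be admissible, with $g$ nonnegative and symmetric. Suppose that for some $\e > 0$ its value satisfies
\[
\frac 1n \log_2 V ~\le~ H\left(\tfrac12 - \sqrt{\delta(1-\delta)}\right) - \e.
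\]
Then $g$ is not supported in the Hamming ball of radius $\frac{\e^2}{4} \cdot n$ around $0$.
\end{proposition}

\noi The first lemma trades a local kernel for $A$, at a small cost in $N$. The second deals with $A$.

\begin{lemma}
\label{lem:division}
Let $(f,g,\tau,\rho)$ be admissible, with $g$ nonnegative, symmetric, and supported in the ball of integer radius $r$ around $0$. Suppose that $r \le t^2 n$, where $0 < t \le \frac12 - \delta$. Then there is a non-zero function $u \ge 0$ with
\[
Au ~\ge~ (n-2d) \, u \qquad \mbox{and} \qquad N(u) ~\le~ t^{-2r} N(f).
\]
\end{lemma}

\begin{lemma}[\cite{sam-log-sob}]
\label{lem:entropy}
The function $\phi$ is increasing and convex on $[0,1]$. If $0 \le z \le 1$ and a non-zero function $u \ge 0$ satisfies $Au \ge zn \cdot u$, then
\[
\frac 1n \log_2 N(u) ~\ge~ \phi(z).
\]
\end{lemma}

\noi {\it Discussion}.

\blt The proof in \cite{sam}, which is the only earlier one we know of, works on the Fourier side. It first shows that all but an exponentially small part of the spectrum of $f$ lies on the middle levels. For this it quotes the uncertainty principle of \cite{PS}, which is deduced from an improved hypercontractive inequality, obtained in turn by integrating nonlinear log-Sobolev inequalities. It then compares values of Krawtchouk polynomials, using the location of their roots. We keep only the basic log-Sobolev inequality, in the form of Lemma~\ref{lem:entropy}. Everything else is replaced by Lemma~\ref{lem:division}, which exploits the fact that the hypothesis $g \ast f \ge \tau f$ holds pointwise. In \cite{sam} only averages of this hypothesis are used.

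\blt The simplest instance of Lemma~\ref{lem:division} beyond $A$ itself is the kernel which sums $f$ over the points at distance $2$. Let $\lambda = n - 2d$. Then $g \ast f = \frac12 (A^2 - n) f$, and $\widehat{g} = \frac12(\lambda^2 - n)$ at weight $d$. Admissibility gives $(A^2 - \lambda^2) f \ge 0$, so $u = (A + \lambda) f$ satisfies $Au \ge \lambda u$.

\blt On the Fourier side, the general construction divides a polynomial by a linear factor. This is a classical device in linear programming bounds: see the use of the Christoffel-Darboux formula in \cite{mrrw}, and the positivity results for such quotients in \cite{ck}. Bounding consecutive ratios in a three-term recurrence is standard as well. Our contribution is to use the quotient to change the function $f$.

\blt Lemma~\ref{lem:entropy} is not new. We prove it by the tensorization argument of \cite{PS} (Theorems~1 and~6 there, with $p = 2$), together with the comparison between entropy and $N(u)$ from \cite{fs}. The convexity of $\phi$ also appears in \cite{wootters}.

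\blt For $\delta < \frac12$, the proof below with $t = \frac12 - \delta$ shows that a nonnegative symmetric kernel of radius $r \le \left(\frac12 - \delta\right)^2 n$ always has
\[
V ~\ge~ \left(\tfrac12 - \delta\right)^{2r} \cdot 2^{n H\left(\frac12 - \sqrt{\delta(1-\delta)}\right)}.
\]
So, for fixed $\delta$, the radius in Proposition~\ref{pro:main} can also be taken linear in $\e$.

\section{Proofs}

\subsubsection*{Proof of Lemma~\ref{lem:division}}

\noi Let $\lambda = n - 2d$, so that $\lambda \ge 2tn$. Define a symmetric function $h$ by setting $h_j = 0$ for $j \ge r$ and then, for $j = r, r-1, \ldots, 1$,
\begin{equation}
\label{eq:rec}
j h_{j-1} ~=~ g_j + \lambda h_j - (n-j) h_{j+1}.
\end{equation}
We show that $u = h \ast f$ has the required properties.

\medskip
\noi {\it The remainder}. Equation (\ref{eq:rec}) also holds for $r < j \le n$, where all its terms vanish. By (\ref{eq:radial}), this means that $(A - \lambda) h$ agrees with $g$ away from the origin. Hence, for some number $c$,
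\[
(A - \lambda) h ~=~ g - c \cdot 2^n 1_{\{0\}}.
\]
The Fourier transform of the left hand side vanishes at any point $x$ of weight $d$. Therefore $c = \widehat{g}(x) \le \rho < \tau$. Convolving with $f$, we get
\[
(A - \lambda) u ~=~ g \ast f - c f ~\ge~ (\tau - c) f.
\]
It follows that $Au \ge \lambda u$, and that $u$ is non-zero.

\medskip
\noi {\it The quotient}. We claim that for all $j \ge 1$,
\begin{equation}
\label{eq:decay}
0 ~\le~ h_j ~\le~ \frac{j}{tn} \cdot h_{j-1} ~\le~ t \, h_{j-1}.
\end{equation}
For $j > r$ all the terms are zero. Let $1 \le j \le r$, and assume the claim for $j+1$, so that $0 \le h_{j+1} \le t h_j$. Since $g_j \ge 0$, (\ref{eq:rec}) gives
\[
j h_{j-1} ~\ge~ (\lambda - tn) h_j ~\ge~ tn \cdot h_j ~\ge~ 0.
\]
Together with $j \le t^2 n$, this proves the claim for $j$.

\medskip
\noi In particular $h \ge 0$, and hence $u \ge 0$. Iterating (\ref{eq:decay}) gives $h_j \le j! \, (tn)^{-j} h_0$. Since $t \le \frac12$,
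\[
\sum_x h(x) ~=~ \sum_{j < r} \binom{n}{j} h_j ~\le~ h_0 \sum_{j < r} t^{-j} ~\le~ t^{-r} h_0.
\]
Here $h_0 > 0$, because $u$ is non-zero. By the definition of convolution,
\[
u ~\ge~ \frac{h_0}{2^n} \cdot f \qquad \mbox{and} \qquad \sum_x u(x) ~\le~ t^{-r} \cdot \frac{h_0}{2^n} \sum_x f(x).
\]
These two inequalities give $N(u) \le t^{-2r} N(f)$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:entropy}}

\noi For $0 < p < \frac12$, write $s = 2\sqrt{p(1-p)}$ and $e^{\theta} = \sqrt{(1-p)/p}$. Then $H'(p) = 2\theta / \ln 2$ and $ds/dp = 2 \sinh \theta$. By (\ref{eq:phi}),
\[
\phi'(s) ~=~ \frac{1}{\ln 2} \cdot \frac{\theta}{\sinh \theta}.
\]
This is positive and decreasing in $\theta > 0$, and $\theta$ decreases as $s$ grows. So $\phi$ is increasing and convex.

\medskip
\noi Scale $u$ so that $\sum_x u(x)^2 = 1$, and let $X = (X_1, \ldots, X_n)$ be a random point with distribution $u^2$. By the concavity of the logarithm,
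\[
\log_2 N(u) ~=~ 2 \log_2 \mathbb{E} \, \frac{1}{u(X)} ~\ge~ \mathbb{E} \log_2 \frac{1}{u(X)^2} ~=~ {\bf H}(X).
\]
By the chain rule, and since conditioning does not increase entropy,
\[
{\bf H}(X) ~\ge~ \sum_{i=1}^n {\bf H}\left(X_i \mid X_k,\ k \neq i\right).
\]
Fixing all the coordinates but one confines $X$ to an edge $\{x,y\}$ of the cube. This edge has probability $w_{xy} = u(x)^2 + u(y)^2$, and we discard the edges with $w_{xy} = 0$. By (\ref{eq:phi}), the entropy of $X$ conditioned on lying in the edge is $H\left(u(x)^2 / w_{xy}\right) = \phi\left(2u(x)u(y)/w_{xy}\right)$. The numbers $w_{xy}/n$ sum to $1$ over the edges. Thus, by Jensen's inequality,
\[
\frac 1n \log_2 N(u) ~\ge~ \sum_{\{x,y\}} \frac{w_{xy}}{n} \, \phi\left(\frac{2u(x)u(y)}{w_{xy}}\right) ~\ge~ \phi\left(\frac 1n \sum_x u(x) (Au)(x)\right) ~\ge~ \phi(z).
\]
The last step uses $Au \ge zn \cdot u$ and the monotonicity of $\phi$. \qed

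\subsubsection*{Proof of Proposition~\ref{pro:main}}

\noi Summing $g \ast f \ge \tau f$ over the cube gives $\widehat{g}(0) \ge \tau$, so that $V \ge N(f)$, as observed in \cite{sam}. Hence
\[
0 ~\le~ \frac 1n \log_2 N(f) ~\le~ \phi(1 - 2\delta) - \e.
\]
By convexity $\phi(z) \le z$, and therefore $t = \e/2$ satisfies $0 < t \le \frac12 - \delta$.

\medskip
\noi Suppose that $g$ is supported in the ball of radius $t^2 n = \frac{\e^2}{4} \cdot n$. Let $u$ be the function given by Lemma~\ref{lem:division} with $r = \lfloor t^2 n \rfloor$. Applying Lemma~\ref{lem:entropy} to it, with $z = 1 - 2\delta$, we obtain
\[
\phi(1 - 2\delta) ~\le~ \frac 1n \log_2 N(u) ~\le~ \phi(1 - 2\delta) - \e + 2t^2 \log_2 \frac 1t.
\]
This is impossible, since $2t^2 \log_2 \frac 1t < 2t = \e$. \qed

\end{document}
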